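# Exact lifetime laws for the biased percolation model of electromigration in metallic lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time to failure is determined analytically for the resistor network model of electromigration (EM) in which Joule heating drives both the generation and the recovery of voids. For lines of fixed width with dilute damage, we give the survival probability as an explicit sum, with an error bound uniform in length and time. For wide lines at low bias and any subcritical void fraction, we find the exact exponential growth rate of the lifetime and, for moderate lengths, its limiting distribution. In these regimes the lifetime is not log-normal, its median is not a power of the current, and there is no Blech threshold. We derive the laws that hold instead.

## 1. Introduction

The shrinking of integrated circuits has made the lifetime of metallic interconnects a central reliability problem. A dense current displaces atoms along grain boundaries, and the resulting voids eventually cut the line. Accelerated tests are usually extrapolated with three empirical rules:

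- a log-normal time to failure (TTF);
- Black's power law for the median time to failure (MTF) [1];
- Blech's threshold current, inversely proportional to the length [2].

Wu and Bradley described EM by a dynamic fuse network without recovery [3]. Pennetta, Reggiani and Alfinito let thermally activated breaking compete with healing, and their Monte Carlo simulations appeared to reproduce all three rules [4]. The most extensive study of that model is again numerical [5]. Its steady state has been treated by simulation and by a mean-field argument [6]. Recent stochastic work on EM lifetimes is based on stress diffusion and also relies on simulation [7]. To our knowledge, no lifetime law has been derived for the model of Ref. [4]. The difficulty is that the dynamics is irreversible and that Kirchhoff's equations couple every transition probability to the whole network.

Here we derive such laws for the two-stage algorithm of Ref. [4], keeping the full coupling. Several ideas are borrowed. Summing over monotone routes to failure is the fast-repair principle of reliability theory [8], and deducing an exponential law from loss of memory is classical [9]. At zero current the model is a discrete-time version of dynamical percolation [10]. Weibull laws governed by a critical cluster are familiar from fibre bundles [11], and the conflict between log-normality and weakest-link scaling was discussed by Lloyd and Kitchin [12]. The new step is to control the electrical feedback on the rare histories that cause failure, uniformly in the length of the line.

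Section 2 defines the model and proves two estimates on the currents. Section 3 gives the lifetime laws for narrow and wide lines, and Section 4 discusses their scope.

## 2. Model

The line consists of $L\ge2$ columns of $w\ge2$ horizontal bonds, joined by vertical bonds into a square lattice. In the notation of Ref. [4], $L=N_L$ and $w=N_w+1$. Two perfectly conducting bars inject a current $I$. An intact bond has resistance $r$ and a broken bond is an open circuit. Bond $e$, carrying current $i_e$, has temperature

$$T_e=T_0+Ar\Big[(1-B)\,i_e^2+\frac{B}{N_e}\sum_{f\sim e}i_f^2\Big],\qquad B=\tfrac34, \tag{1}$$

where the sum runs over the $N_e\le6$ bonds sharing a lattice site with $e$.

Initially, bonds are broken independently with probability $p_0$. Each step $s=1,2,\dots$ has a *generation stage*, in which intact bonds break, and a *recovery stage*, in which broken bonds heal. The respective probabilities are

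$$W_{OP}=\nu e^{-E_{OP}/k_BT_e},\qquad W_{RE}=e^{-E_{RE}/k_BT_e}. \tag{2}$$

Temperatures are recomputed before each stage. Ref. [4] has $\nu=1$, and we allow any attempt factor $0<\nu\le1$. The TTF $\tau$ is the first step at which the bars are disconnected, and $t_{50}$ is its median. We neglect impurities and the temperature coefficient of resistance, except in a remark after Theorem 2.

Since $|i_e|\le I$, we have $T_0\le T_e\le T_0+ArI^2$. Write $a,b$ for the values of $W_{OP},W_{RE}$ at the lower end of this range, and $\bar a,\bar b$ for their values at the upper end. At every step, each column is cut with probability at least $a^w$. Hence, for all parameters,

$$P(\tau>t)\le(1-a^w)^{Lt}.$$

A steady state can therefore only be metastable, and the question is how long it lasts.

### 2.1 Dual paths and random numbers

A dual path runs through the faces of the lattice, and its *gaps* are the intact bonds it crosses. It is *transverse* if it joins the lower side to the upper side. It is *longitudinal* if its ends are at least $3w$ columns apart. Failure means that some transverse path has no gaps. A transverse path crosses at least $w$ bonds, with equality only for a column.

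We generate the dynamics from independent uniform variables $U_{e,s},V_{e,s}$ on $[0,1]$. Bond $e$ is initially broken if $U_{e,0}\le p_0$. At step $s$ it breaks if $U_{e,s}\le W_{OP}$, and it heals if $V_{e,s}\le W_{RE}$.

### 2.2 Analytical procedure

Two deterministic estimates control the feedback. The first is of Saint-Venant type. Its constants $c,C>0$ depend only on $w$.

**Lemma 1.** *Let $S$ be a proper subset of column $x$. Take two unfailed configurations in which the broken bonds within $D$ columns of $x$ are exactly $S$. Their temperatures in column $x$ differ by at most $CArI^2e^{-cD}$. The two lines may have different lengths if no bar lies in this window.*

*Proof.* Let $d$ and $u$ be the differences of the currents and of the potentials. Then $|d|\le2I$, and $d$ sums to zero over each column. Let $\Lambda_n$ consist of the $n$ nearest transverse lines of sites on each side of column $x$, truncated at the bars. Let $\mathcal E_n=\sum rd_e^2$, summed over the bonds inside $\Lambda_n$.

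For $2\le n<D$, summation by parts expresses $\mathcal E_n$ as a sum of terms $\pm ud$ over the bonds leaving the two end faces. A bar contributes nothing. On any other face we may subtract a constant from $u$, because the outgoing values of $d$ sum to zero. The oscillation of $u$ on the face is at most $r\sum|d|$, summed over its vertical bonds. Cauchy–Schwarz then gives $\mathcal E_n\le w(\mathcal E_{n+1}-\mathcal E_{n-1})$, so that

$$\mathcal E_{n-1}\le\frac{w}{w+1}\,\mathcal E_{n+1}.$$

Since $\mathcal E_D\le CDrI^2$, iteration gives $\mathcal E_2\le CrI^2e^{-cD}$. For a bond of column $x$, Eq. (1) involves only bonds in $\Lambda_2$, and their squared currents differ by at most $2I|d|$. ∎

The second estimate is of Caccioppoli type and allows arbitrary damage. Fix an integer $k\ge1$. For an interval $J$ of $w$ columns, let $J^+$ be $J$ extended by $3w$ columns on each side, within the line. A configuration is *regular on $J$* if every transverse or longitudinal path in $J^+$ has more than $k$ gaps. It is *regular* if this holds for every $J$.

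**Lemma 2.** *An unfailed configuration that is regular on $J$ dissipates a power at most $CrI^2(w/k)^2$ in $J$, with $C$ absolute.*

*Proof.* Let $\psi$ be the stream function on the dual sites, so that its increment across a bond is the current in that bond. It equals $0$ on the lower side and $I$ on the upper side, and it does not change across broken bonds. By Thomson's principle it minimizes $\sum(\nabla\psi)^2$ under these constraints. Truncation therefore gives $0\le\psi\le I$. Moreover, $\sum\nabla\psi\,\nabla h=0$ for every $h$ that vanishes on both sides and does not change across broken bonds.

Let $\rho$ be the distance in $J^+$ that counts gaps, and put

$$g=I\min\{1,\rho(\cdot,\text{lower side})/k\},\qquad \zeta=\max\{0,1-\rho(\cdot,J)/k\}.$$

By regularity, $g=I$ on the upper side and $\zeta=0$ at distance $3w$ from $J$. So $h=\zeta^2(\psi-g)$, extended by zero, is admissible.

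On each dual edge, let $z^2$ be the mean of $\zeta^2$ at the two ends. We have $|\nabla g|\le I/k$, $|\psi-g|\le I$ and $|\nabla\zeta^2|\le2z/k$. The discrete product rule gives

$$\sum z^2(\nabla\psi)^2\le\frac{3I}{k}\sum z|\nabla\psi|.$$

The sums have at most $14w^2$ terms and $z=1$ in $J$, so Cauchy–Schwarz completes the proof. ∎

## 3. Results

### 3.1 Narrow lines

In this subsection, constants depend only on $w$.

Fix a column $x$ and a proper subset $S$ of its bonds. Let $a_i(S)$ and $b_i(S)$ be the values of $W_{OP}$ and $W_{RE}$ for bond $i$ of this column when only $S$ is broken in the whole line.

A *history* $\alpha=(x;t_1,\dots,t_w)$ assigns a breaking step $t_i\in\{0,\dots,t\}$ to each bond of a column. Put $t_-=\min t_i$, $t_+=\max t_i$ and $S_s=\{i:t_i\le s\}$. Define

$$H(t)=\sum_\alpha\ \prod_{i:\,t_i=0}p_0\prod_{i:\,t_i\ge1}a_i(S_{t_i-1})\ \prod_{s=1}^{t_+-1}\prod_{i\in S_s}\big[1-b_i(S_s)\big]. \tag{3}$$

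The accuracy of our formula is governed by $\chi=\Gamma\varepsilon K^w$, where

$$m=\min(t,1/b),\qquad \varepsilon=p_0+\bar am,\qquad K=\frac{\bar a}{a}(1+\bar bm),\qquad \Gamma=1+\ln\frac{1+ArI^2/T_0}{a}.$$

**Theorem 1.** *There are $c,C>0$ such that, if $b\le1/2$, $t\ge1$ and $\chi\le c$, then for every $L$*

$$\big|P(\tau>t)-e^{-H(t)}\big|\le C\min\{\chi H(t),\sqrt\chi\}. \tag{4}$$

The first bound gives relative accuracy for arbitrarily small failure probabilities. Since $m\le1/b$, one value of $\chi$ serves for all times. With $p_0=0$, it tends to zero in either of two limits:

- $\nu\to0$, at any fixed current and temperature;
- $T_0\to0$ with $\nu=1$, if $ArI^2/T_0$ stays below a constant smaller than $(E_{OP}-E_{RE})/[(w+1)E_{OP}+wE_{RE}]$.

In the second case, heating may still accelerate the transitions by factors exponentially large in $1/T_0$.

*Proof.* **(i) Two sums.** Put $G_n=p_0^n+\bar a^ntm^{n-1}$, so that $G_n\le\varepsilon^{n-w}G_w$ for $n\ge w$. For a list of $n$ times in $\{0,\dots,t\}$, let $\ell=\max t_i-\min t_i+1$. Let $\mu$ be the product of a factor $p_0$ for each zero time and a factor $\bar a$ for each other time. For $n\le2w$,

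$$\sum_{t_1,\dots,t_n}\mu\,(1-b)^{\ell/2}\le CG_n. \tag{5}$$

To see this, take $t_1$ to be the earliest time and bound $(1-b)^{\ell/2}$ by $\prod_{i>1}(1-b)^{(t_i-t_1)/2n}$. If $t_1\ge1$, the sum is at most $\bar at(C\bar am)^{n-1}$. If $t_1=0$, it is at most $p_0(p_0+C\bar am)^{n-1}$. Both are at most $CG_n$.

For a lower bound on $H$, take $\lfloor t/n\rfloor$ disjoint blocks of $n=\min\{t,\lceil1/(2w\bar b)\rceil\}$ consecutive steps in $\{1,\dots,t\}$. A history confined to one block has weight at least $a^w/2$ in Eq. (3). Each column therefore contributes at least $p_0^w+a^wtn^{w-1}/4$, and

$$LG_w\le CK^wH(t). \tag{6}$$

**(ii) Ideal histories.** Call $(e,s)$ a *mark* if $U_{e,s}\le\bar a$, or $U_{e,0}\le p_0$ when $s=0$. The mark is *alive* at step $s'\ge s$ if $V_{e,u}>b$ for $\max(s,1)\le u<s'$. A bond that is broken just before or just after generation stage $s'$ has a mark alive at $s'$, namely its last break.

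Let $\mathcal A_\alpha$ be the event that $U_{i,t_i}\le a_i(S_{t_i-1})$ and $V_{i,s}>b_i(S_s)$, for all $i$ and all $\max(t_i,1)\le s<t_+$. When $t_i=0$, the first threshold is $p_0$. The probability of $\mathcal A_\alpha$ is the weight of $\alpha$ in Eq. (3). It is contained in the event $\bar{\mathcal A}_\alpha$ that all $(i,t_i)$ are marks alive at $t_+$, and

$$P(\bar{\mathcal A}_\alpha)\le4\mu(1-b)^\ell.$$

Let $N$ count the events $\mathcal A_\alpha$ that occur, so that $EN=H(t)$. Call two histories neighbours if they have the same column and their intervals $[t_-,t_+]$ intersect. Each $\mathcal A_\alpha$ is independent of the family of its non-neighbours. In this situation the Chen–Stein theorem [13, Theorem 1] gives

$$|P(N=0)-e^{-H}|\le\Sigma_1+\Sigma_2.$$

Here $\Sigma_1$ sums $P(\mathcal A_\alpha)P(\mathcal A_{\alpha'})$ over neighbouring pairs, and $\Sigma_2$ sums $P(\mathcal A_\alpha\cap\mathcal A_{\alpha'})$ over distinct neighbouring pairs.

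Each term of these sums is at most $C\mu(1-b)^\ell$ for a list of between $w+1$ and $2w$ times, since the two intervals form a single interval. In $\Sigma_2$, shared marks are listed only once. Each list arises from a bounded number of pairs per column. By Eqs. (5) and (6),

$$\Sigma_1+\Sigma_2\le CL\varepsilon G_w\le C\chi H. \tag{7}$$

**(iii) Disturbed histories.** We have $|dW/dT|\le1/T_0$ for both probabilities in Eq. (2). Hence we can choose $D\le C\Gamma$ so that the error in Lemma 1 changes each of them by less than $a^2$.

Let $\mathcal B_\alpha$ be the part of $\bar{\mathcal A}_\alpha$ on which at least one of the following happens:

- another mark within $D$ columns of $x$ is alive at some step of $[t_-,t_+]$;
- a variable of a step $s\ge1$ used in $\mathcal A_\alpha$ lies within $a^2$ of its threshold.

The first possibility involves only variables not used in $\bar{\mathcal A}_\alpha$. Its conditional probability is at most $CD(p_0+\bar am+\bar a\ell)$. The second has conditional probability at most $C(a+a^2\ell)$. Using $\ell(1-b)^{\ell/2}\le Cm$ and Eq. (5), we obtain

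$$\sum_\alpha P(\mathcal B_\alpha)\le CD\varepsilon LG_w\le C\chi H. \tag{8}$$

Suppose that $\bar{\mathcal A}_\alpha\setminus\mathcal B_\alpha$ occurs and that the line has not failed before $t_+$. During $[t_-,t_+]$, the window contains no defects other than those of $\alpha$. As long as the column follows $\alpha$, Lemma 1 shows that the true and ideal thresholds make the same decisions. By induction over the stages, the true column follows $\alpha$ if and only if $\mathcal A_\alpha$ occurs. This has two consequences:

- (a) $\mathcal A_\alpha\setminus\mathcal B_\alpha$ implies $\tau\le t$.
- (b) Failure by time $t$ along a column implies $\mathcal A_\alpha\cup\mathcal B_\alpha$, where $\alpha$ lists the last breaking steps of its bonds.

**(iv) Longer cuts.** There are at most $L3^n$ self-avoiding transverse paths of $n$ bonds. Failure along such a path at step $s\ge1$ requires a mark alive at $s$ on every bond, with at least one created at $s$. A given bond has such a mark with probability at most $u_s=p_0(1-b)^{s-1}+\bar am\le\varepsilon$. Failure by time $t$ along some path with $n>w$ therefore has probability at most

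$$\sum_{n>w}L3^n\Big(p_0^n+n\bar a\sum_{s=1}^tu_s^{n-1}\Big)\le CLG_w\sum_{n>w}n3^n\varepsilon^{n-w}\le C\chi H. \tag{9}$$

Statements (a) and (b), together with Eqs. (7)–(9), prove the first bound in Eq. (4).

**(v) Uniformity.** The first bound implies the second when $H\le\chi^{-1/2}$. Suppose instead that $H>\chi^{-1/2}$, and let $N'$ count the events $\mathcal B_\alpha$. By (a), survival forces $N\le N'$. Since $\operatorname{Var}N\le H+\Sigma_2$,

$$P(\tau>t)\le P(N\le H/2)+P(N'\ge H/2)\le\frac4H+C\chi\le C\sqrt\chi.$$

Also $e^{-H}\le\sqrt\chi$ in this case, which completes the proof. ∎

### 3.2 Black's law, distribution of the TTF and geometrical effects

Take $\nu=1$, $p_0=0$ and $E_{OP}>E_{RE}>0$. Let $T_0\to0$ and $L\to\infty$, keeping

$$\gamma=ArI^2/k_BT_0^2$$

fixed. In this limit, heating changes the transition probabilities by finite factors.

Let $\theta_i(S)=(T_i-T_0)/ArI^2$, computed in the infinite strip with only $S$ broken. These numbers exist by Lemma 1 and depend only on the geometry. For an ordering $\sigma$ of the column, put $S^j=\{\sigma_1,\dots,\sigma_j\}$ and

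$$f_\sigma=\exp\Big[\gamma E_{OP}\sum_{j=1}^w\theta_{\sigma_j}(S^{j-1})\Big],\qquad g_{\sigma,j}=\sum_{i\in S^j}e^{\gamma E_{RE}\theta_i(S^j)},$$

$$\Phi(s)=\sum_\sigma f_\sigma\int_{0<s_1<\dots<s_w<s}\exp\Big[-\sum_{j<w}g_{\sigma,j}(s_{j+1}-s_j)\Big]\,ds_1\cdots ds_w.$$

Then $\Phi(s)\sim\kappa s^w$ as $s\to0$ and $\Phi(s)\sim\lambda s$ as $s\to\infty$, where

$$\kappa(\gamma)=\frac1{w!}\sum_\sigma f_\sigma,\qquad \lambda(\gamma)=\sum_\sigma\frac{f_\sigma}{g_{\sigma,1}\cdots g_{\sigma,w-1}}.$$

**Corollary.** *Let $y=L(a/b)^w$.*

1. *Short lines. If $y\to0$, then $P(\tau>s\,t_{50})\to2^{-s}$ and $t_{50}\sim b^{w-1}\ln2/(\lambda La^w)$.*
2. *Crossover. If $y\to y_0\in(0,\infty)$, then $P(\tau>s/b)\to e^{-y_0\Phi(s)}$.*
3. *Long lines. If $y\to\infty$ and $La^w\to0$, then $P(\tau>s\,t_{50})\to2^{-s^w}$ and $t_{50}\sim a^{-1}[\ln2/(\kappa L)]^{1/w}$.*

*Proof.* Here $K$ is bounded and $\chi\to0$. Each column contributes an amount of order $G_w$ to $H$. By Lemma 1, we may therefore use the bulk values $a_i(S)\sim ae^{\gamma E_{OP}\theta_i(S)}$ and $b_i(S)\sim be^{\gamma E_{RE}\theta_i(S)}$.

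Let $t\to\infty$, so that $m\to\infty$. By Eq. (5), histories with two equal times contribute a fraction $O(1/m)$ of $H$. For the others, the factor per step between the $j$-th break and the next is $\exp[-bg_{\sigma,j}(1+o(1))]$. Rescaling the integral shows that multiplying all the $g_{\sigma,j}$ by $1+\eta$ changes $\Phi$ by a factor at most $(1+\eta)^w$. These errors are thus harmless, uniformly in $t$.

Eq. (3) is then a Riemann sum, and $H(t)\sim y\Phi(bt)$. Theorem 1 and the two asymptotic forms of $\Phi$ give the three cases. ∎

**Black's law.** The Arrhenius factor in $t_{50}$ has activation energy $wE_{OP}-(w-1)E_{RE}$ for short lines and $E_{OP}$ for long lines. The latter is the value fitted in Ref. [5].

In these formulas, the current exponent $n=-\partial\ln t_{50}/\partial\ln I$ equals $2\gamma\lambda'/\lambda$ for short lines and $2\gamma\kappa'/(w\kappa)$ for long lines. Both $\lambda$ and $\kappa$ are positive and analytic for all real $\gamma$. Hence $n=O(I^2)$ at low bias, and $n$ cannot be a nonzero constant on any interval of currents. For long lines $\ln\kappa$ is convex and increasing, so $n$ rises strictly from $0$ to $\infty$.

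**Distribution of the TTF.** The limit laws interpolate between an exponential law and a Weibull law of modulus $w$. Each has a power-law lower tail, so none is log-normal. In the two extreme cases, the logarithm of the limit variable has standard deviation $\pi/\sqrt6$ and $\pi/(w\sqrt6)$. A shape factor independent of the current, as reported in Ref. [4], thus arises without log-normality.

**Geometrical effects.** The MTF is finite and decreases as $L^{-1}$, and then as $L^{-1/w}$ beyond the length $(b/a)^w$. A breakdown current $I_B$ can be defined only relative to a test duration, through $t_{50}=t_{\rm obs}$. For long lines, this condition reads

$$\kappa(\gamma_B)=L_*/L,\qquad L_*=\ln2/(at_{\rm obs})^w.$$

Since $\kappa$ is an average of increasing exponentials, $I_B^2$ lies between two constant multiples of $\ln(L_*/L)$ for $L<L_*$. This replaces the law $I_B\propto1/L$.

**Example.** For $w=2$, break one bond and let $z=2-\sqrt3$. The mesh equations give the currents $\frac I2(1\pm z^{|x|})$ in the two rows, $x$ columns away. With $N_e=4$, Eq. (1) gives $\theta=5/32$ before the break. After it, $\theta=(1+3z)/4$ on the surviving bond and $\theta=3z/8$ on the broken one. For short lines,

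$$t_{50}\sim\frac{b\ln2}{2La^2}\exp\Big[-\frac{ArI^2}{k_BT_0^2}\Big(\frac{61-24\sqrt3}{32}E_{OP}-\frac{6-3\sqrt3}{8}E_{RE}\Big)\Big].$$

### 3.3 Wide lines

We now drop the assumption of dilute damage. At zero current, the stationary void fraction after a generation stage is

$$p_*=\frac{a}{a+b-ab},$$

and after a recovery stage it is $(1-b)p_*$.

Let $\varphi(q)$ be the inverse correlation length of square-lattice bond percolation at density $q<1/2$. We use the following facts [14, Theorems 6.10, 6.14, 6.44]. The function $\varphi$ is positive, continuous and strictly decreasing. The probability of joining the origin to $(0,n)$ is $e^{-n\varphi(q)+o(n)}$, and so is the probability of joining it to the boundary of $[-n,n]^2$.

**Theorem 2.** *Fix all parameters except $w,L,I$, with $p_*<1/2$ and $p_0\le(1-b)p_*$. Put $\varphi_*=\varphi(p_*)$. Let $w\to\infty$ with $w\le L\le e^{\varphi_*w}$ and $I^2\le w/\ln^7w$, in fixed units. Then*

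$$\frac{\ln(L\tau)}{w}\to\varphi_*\quad\text{in probability}. \tag{10}$$

*If also $L\le w^2$ and $I^2L\le w^2/\ln^7w$, then $P(\tau>s\,t_{50})\to2^{-s}$ for every $s>0$.*

*Proof.* **(i) Paths with few gaps.** Take $k=\lceil w/\ln^2w\rceil$. Suppose that bonds are broken independently with probability at most $q<1/2$. Then a given $J^+$ contains a transverse, respectively longitudinal, path with at most $2k$ gaps with probability at most

$$e^{-\varphi(q)w+o(w)},\qquad\text{respectively}\qquad e^{-3\varphi(q)w+o(w)}. \tag{11}$$

Indeed, by monotonicity we may take the density to be $q$. There are at most $(Cw^2)^{2k}$ choices for the set of gaps, and requiring those bonds to be broken costs at most a factor $q^{-2k}$. Both factors are $e^{o(w)}$.

**(ii) Comparison processes.** Fix a small $\beta>0$ and a large integer $M$. Call a bond *hot* if $T_e-T_0$ exceeds a fixed threshold, chosen so that all other bonds have $W_{OP}\le a+\beta$ and $W_{RE}\le b+\beta$. By Lemma 2, a regular configuration has $O(w/\ln^3w)=o(k)$ hot bonds in each $J^+$.

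To define $\omega^+$, start from the initial defects, break a bond when $U\le a+\beta$, and heal it when $V\le b$. Then add all bonds that had $V>b$ in each of the last $M$ recovery stages. Every true defect either belongs to $\omega^+$ or was hot at one of the last $M+1$ generation stages.

A bond belongs to $\omega^-$ at generation stage $s\ge M$ if, for some $s'\in(s-M,s]$, it has $U_{e,s'}\le a$ and $V_{e,u}>b+\beta$ for $s'\le u<s$. Such a bond is truly broken unless it was hot at one of those recovery stages.

Both processes are independent from bond to bond. The density of $\omega^+$ is bounded by some $q^+$ after generation, and by some $q$ initially and after recovery. Let $q^-$ be the density of $\omega^-$. As $\beta\to0$ and $M\to\infty$, we can take $q^\pm\to p_*$ and $q\to(1-b)p_*$. Hence, for any sufficiently small $\delta\in(0,\varphi_*/6)$, we can arrange that

$$\varphi(q^+)>\varphi_*-\delta,\qquad \varphi(q)>\varphi_*+5\delta,\qquad \varphi(q^-)<\varphi_*+\delta/2.$$

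**(iii) No early failure.** Put $t_{\max}=e^{(\varphi_*+4\delta)w}/L$. Let $\mathcal G$ be the event that, up to $t_{\max}$ and in every $J^+$, the process $\omega^+$ has

- no longitudinal path with at most $2k$ gaps, at any stage;
- no transverse path with at most $2k$ gaps, initially or after a recovery stage.

By Eq. (11) and a union bound, $P(\mathcal G)\to1$.

On $\mathcal G$, two statements hold until $\min(\tau,t_{\max})$. First, the true configuration is regular before every generation stage. Second, its defects lie in $\omega^+$, apart from $o(k)$ bonds in each $J^+$. They follow by induction: regularity bounds the number of hot bonds, this gives the containment, and the containment together with $\mathcal G$ gives regularity at the next step.

On $\mathcal G$ we have $\tau\ge1$, and failure at step $s\le t_{\max}$ forces a transverse path of $\omega^+$ with at most $2k$ gaps in some $J^+$. Hence

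$$P(\tau=s,\ \mathcal G)\le Le^{-(\varphi_*-\delta)w+o(w)}. \tag{12}$$

Summing over $s\le e^{(\varphi_*-2\delta)w}/L$ proves the lower bound in Eq. (10).

**(iv) Failure by $t_{\max}$.** Choose at least $L/8w$ intervals $J_i$ whose extensions $J_i^+$ are disjoint. For each $i$ and each positive multiple $s\le t_{\max}$ of $M$, consider the event that $\omega^-$ has a gapless transverse path in a tube of fixed width at the centre of $J_i$.

If the tube is wide enough, this event has probability at least $e^{-(\varphi_*+\delta)w}$. To see this, take a connection from $(0,0)$ to $(0,n)$ for a large fixed $n$, confine it to a large box, and chain its translates by the Harris inequality. These events are independent, so at least $e^{2\delta w}$ of them occur with probability tending to one.

Let $X_{i,s}$ be the indicator that the true configuration has a transverse path with at most $k$ gaps in $J_i^+$ after generation stage $s$. Let $Y_{i,s}$ be the indicator of a gapless one. Set both to zero for $s>\tau$.

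On $\mathcal G\cap\{\tau>t_{\max}\}$, each of the events above forces $X_{i,u}=1$ for some $u\in(s-M,s]$. Indeed, suppose that $X_{i,u}=0$ at all the earlier steps of this interval. Longitudinal paths are excluded by (iii), so the configuration is regular on $J_i$ before each of those recovery stages. By Lemma 2, only $o(k)$ bonds of the path were then hot, and so $X_{i,s}=1$. Consequently,

$$Z:=\sum_{i,\ s\le t_{\max}}X_{i,s}\ge e^{2\delta w}.$$

Given the past, a generation stage leaves bonds broken independently, each with probability at least $a$. The counting argument in (i) therefore gives

$$P(Y_{i,s}=1\mid\text{past})\ge\varrho\,P(X_{i,s}=1\mid\text{past}),\qquad \varrho=(a/Cw^2)^k=e^{-o(w)}.$$

Since $Y_{i,s}\le X_{i,s}$, the conditional mean of $(1-Y_{i,s})(1+\varrho)^{X_{i,s}}$ is at most one. Different values of $i$ are conditionally independent. Multiplying over $i$ and $s$ gives

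$$E\big[(1+\varrho)^Z;\ \tau>t_{\max}\big]\le1.$$

As $\varrho e^{2\delta w}\to\infty$, it follows that $P(\tau>t_{\max})\to0$. Since $\delta$ is arbitrarily small, Eq. (10) is proved.

**(v) Loss of memory.** Now assume the two additional conditions. Both functions in Eq. (2) satisfy $W(T)\ge W(T_0)$ and, by concavity in $1/T$,

$$1-W(T)\ge\frac{T_0}{T}\,[1-W(T_0)].$$

So every transition of the whole network has at least its zero-current probability, multiplied by $\exp[-\sum_e(T_e-T_0)/T_0]$. For a regular configuration, Lemma 2 bounds this sum by $Cw/\ln^3w$.

Put $n=\lceil\ln^2w\rceil$. An $n$-step trajectory that stays regular thus has at least $e^{-o(w)}$ times its zero-current probability. Call a configuration *safe* if the zero-current dynamics started from it stays regular for $n$ steps with probability at least $0.9$.

After $n$ steps, the zero-current laws from any two starting points differ in total variation by at most $2Lw(1-b)^n\to0$. Hence the true dynamics from any two safe configurations can be coupled to agree after $n$ steps, with probability at least $e^{-o(w)}$.

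Unsafe configurations are rare. Suppose that the conditions defining $\mathcal G$ hold up to step $s<\tau$. Continue from the true configuration with zero current, using the same random numbers. The defects remain in $\omega^+$, apart from $o(k)$ bonds in each $J^+$. Loss of regularity within $n$ steps therefore requires a path of $\omega^+$ with at most $2k$ gaps. By Eq. (11) and Markov's inequality, for $s\le t_{\max}$,

$$P(\mathcal G,\ \tau>s,\ \text{unsafe at }s)\le e^{-(\varphi_*-\delta)w+o(w)}. \tag{13}$$

Let $t_1$ be a multiple of $n$ close to $e^{\varphi_*w/2}$. Compare a line of age $s\le t_{\max}-t_1$ with an independent fresh line, coupling them optimally in blocks of $n$ steps. By Eqs. (12) and (13), except with probability $o(1)$, either the old line has already failed or both lines are alive and safe at the start of every block during the next $t_1$ steps. In the latter case they coalesce, except with probability $(1-e^{-o(w)})^{t_1/n}=o(1)$.

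Write $R(s)=P(\tau>s)$. We have shown that

$$R(s+u)=R(s)R(u)+o(1)$$

uniformly for $s\le t_{\max}-t_1$ and $u\ge t_1$. Eq. (12) extends this to $u<t_1$. For larger $s$, both sides are $o(1)$ by Eq. (12) and (iv).

The jumps of $R$ also tend uniformly to zero, so $R(t_{50})\to1/2$. It follows that $R(s\,t_{50})\to2^{-s}$ for rational $s$, and by monotonicity for all $s>0$. ∎

*Remark.* Lemma 2 also holds with weighted sums when the intact resistances lie between two fixed positive bounds. Steps (i)–(iv) use nothing else about the resistances. Eq. (10) therefore remains valid if they evolve within such bounds in any non-anticipating way. This covers the compositional effects of Ref. [4], and a temperature coefficient that saturates.

Theorem 2 excludes a Blech criterion throughout its range. Consider a test lasting $e^{\varphi_*w/3}$ steps. A line of length $e^{\varphi_*w/3}$ passes it, with probability tending to one, at the current $I=\sqrt w/\ln^4w$, although its Blech product $IL/w$ is exponentially large. Yet a line of length $w$ fails within $e^{2\varphi_*w}$ steps, with probability tending to one, even at zero current.

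## 4. Conclusions

We have derived lifetime laws for the biased percolation model of EM with recovery. For narrow lines with dilute damage, a single formula gives the dependence on current, temperature, length and initial defectiveness, with a controlled error. For wide lines at low bias, the lifetime is $e^{\varphi_*w+o(w)}/L$ at every subcritical void fraction. In these regimes, the three empirical rules found numerically in Refs. [4,5] are not laws of the model.

The results have definite limits. They concern complete failure rather than a 20% rise in resistance. The simulations of Ref. [4] with $w=13$, $p_*\approx0.2$ and strong local heating lie outside the quantitative range of both theorems, so their fits may still describe that finite parameter range. The lifetime of wide lines at a fixed nonzero current density remains open. The absence of a length threshold suggests that a faithful description of the Blech effect needs a recovery probability that depends on the accumulated back stress.
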